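\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\title{Concentration-compactness for the higher order Liouville equation without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ring}{r_{\mathrm{inj}}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Martinazzi's two concentration-compactness theorems for the prescribed $Q$-curvature equation in even dimension, with curvature of arbitrary sign. On a Euclidean domain, one test function gives the bound from which the polyharmonic limit is obtained. On a closed manifold, one integration by parts shows that the curvature $b$ concentrating at a point satisfies $b^2=\Lambda_1b$, where $\Lambda_1$ is the total $Q$-curvature of the round sphere. This yields both the quantization and the positivity of the curvature at concentration points, without rescaling, classification of entire solutions or neck analysis.
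\end{abstract}

\section{Introduction and statement of the results}

Let $(M,g)$ be a Riemannian manifold of even dimension $n=2m$. Its Paneitz operator $P_g$ is a differential operator with smooth real coefficients and leading part $(-\Delta_g)^m$, which is formally self-adjoint and annihilates constants (see \cite{GJMS}, \cite{bra}, \cite{GZ}). Nothing else about $P_g$ will be needed. The metric $g_k=e^{2u_k}g$ has $Q$-curvature $Q_k$ precisely when
\begin{equation}\label{presc}
P_gu_k+Q_g=Q_ke^{nu_k},
\end{equation}
where $Q_g\in C^\infty(M)$ is the $Q$-curvature of $g$. We are interested in the behavior of $(u_k)$ when the functions $Q_k$ converge and
\begin{equation}\label{volume}
\vol(g_k)=\int_Me^{nu_k}dx\leq C .
\end{equation}
Here $dx$ is the Riemannian volume element. The answer involves the total $Q$-curvature $\Lambda_1:=(n-1)!\,|S^n|$ of the round sphere and the constant $\gamma:=\Lambda_1/2$, for which
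\begin{equation}\label{fund}
(-\Delta)^m\log\frac1{|x|}=\gamma\,\delta_0\quad\text{in }\R^n .
\end{equation}

On Euclidean domains the problem was studied by Brezis and Merle \cite{BM} for $n=2$ and by Adimurthi, Robert and Struwe \cite{ARS} for $n=4$. The general case is due to Martinazzi \cite[Theorem 1]{mar1}.

\begin{trm}\label{domain}
Let $\Omega\subset\R^n$ be a domain, and suppose that
\begin{equation}\label{liou}
(-\Delta)^mu_k=Q_ke^{na_ku_k}\quad\text{in }\Omega,\qquad \int_\Omega e^{na_ku_k}dx\leq C,
\end{equation}
where $a_k$ and $Q_0$ are continuous, $Q_0$ is bounded, and $a_k\to1$, $Q_k\to Q_0$ locally uniformly. Pass to any subsequence along which the measures $e^{na_ku_k}dx$ converge weakly. Then the set
\begin{equation}\label{S1}
S_1:=\Big\{x:\ \lim_{r\to0^+}\limsup_{k\to\infty}\int_{B_r(x)}|Q_k|e^{na_ku_k}dy\geq\gamma\Big\}
\end{equation}
is finite, and along a further subsequence one of the following holds, for all $\alpha\in[0,1)$.
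\begin{enumerate}
\item[(i)] $u_k$ converges in $C^{n-1,\alpha}_{\loc}(\Omega\setminus S_1)$.
\item[(ii)] There are numbers $\beta_k\to\infty$ and a function $\varphi\in C^\infty(\Omega)$, with $\Delta^m\varphi=0$, $\varphi\leq0$ and $\varphi\not\equiv0$, such that for $S_0:=\{\varphi=0\}$ and $S:=S_0\cup S_1$ we have
$$\frac{u_k}{\beta_k}\to\varphi\quad\text{in }C^{n-1,\alpha}_{\loc}(\Omega\setminus S).$$
In particular $u_k\to-\infty$ locally uniformly in $\Omega\setminus S$. The set $S_0$ is closed in $\Omega$, nowhere dense, and has Hausdorff dimension at most $n-1$.
\end{enumerate}
If $Q_0$ is positive at some point of $S_1$, then (ii) holds.
\end{trm}

\noindent\emph{Remark.} In \cite{mar1} the set $S_1$ is introduced before any extraction. It need not be finite then, as one sees from $u_k(x)=\log\frac{2k}{1+k^2|x-x_k|^2}$ with $(x_k)$ dense in $\Omega$. Nothing is lost by extracting first. Extraction can only shrink $S_1$, which strengthens (i) and (ii). For the last assertion, any given $x\in S_1$ can be kept in $S_1$, by first choosing indices $k_j$ for which the integral in \eqref{S1} with $r=1/j$ is at least $\gamma-1/j$.

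\medskip

On a closed manifold the curvature is quantized. Results of this kind were obtained by Druet and Robert \cite{DR} and Malchiodi \cite{mal} for $n=4$, and by Ndiaye \cite{ndi} in higher dimension. The following version, in which $Q_0$ may change sign, is \cite[Theorem 2]{mar1}. There the slightly stronger hypothesis $Q_k\to Q_0$ in $C^1(M)$ is made.

\begin{trm}\label{closed}
Let $(M,g)$ be closed, with $\ker P_g$ consisting of the constants. Let $(u_k)$ satisfy \eqref{presc} and \eqref{volume}, where $(Q_k)$ is bounded in $C^1(M)$ and $Q_k\to Q_0$ uniformly. Then along a subsequence one of the following holds.
\begin{enumerate}
\item[(i)] $u_k$ converges in $C^{n-1,\alpha}(M)$ for all $\alpha\in[0,1)$.
\item[(ii)] There is a set $S_1=\{x^{(1)},\dots,x^{(I)}\}$ of $I\geq0$ distinct points, at which $Q_0>0$, such that $u_k\to-\infty$ locally uniformly in $M\setminus S_1$ and
\begin{equation}\label{quant}
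Q_ke^{nu_k}dx\rightharpoonup\Lambda_1\sum_{i=1}^I\delta_{x^{(i)}},\qquad \int_MQ_g\,dx=I\Lambda_1 .
\end{equation}
Moreover $S_1$ is empty if and only if $\vol(g_k)\to0$.
\end{enumerate}
\end{trm}

Most of \cite{mar1} is devoted to Theorem \ref{closed}, and our main purpose is to simplify its proof. The argument of \cite{mar1}, modelled on \cite{DR}, extracts bubbles by induction and identifies them through classification theorems for entire solutions with positive, zero and negative curvature. It then proves pointwise decay on the necks, and finally excludes clusters of bubbles. The later quantization theorems on Euclidean domains in \cite{mar2} and \cite{hyd} also rest on the extraction and classification of bubbles.

We replace all these steps by one identity for the limit measure (Proposition \ref{mass}). Up to a function with bounded gradient, $u_k$ is the logarithmic potential of $Q_ke^{nu_k}$. We apply the divergence theorem to $Q_ke^{nu_k}X$, where $X$ is a cut-off dilation field at a given point. This produces a term which is linear in the curvature $b$ concentrating there, and a double integral. After symmetrization the double integral produces $b^2$, because
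$$(x\cdot\nabla_x+y\cdot\nabla_y)\log|x-y|=1 .$$
The outcome is $b^2=\Lambda_1b$, whatever the sign of $Q_0$ and however the mass is distributed at small scales.

The symmetrization device is not new. Ohtsuka and Suzuki \cite{OS} used it to prove quantization for the second order equation with a positive weight on planar domains, and theirs is the closest predecessor of our argument. It appears earlier in the study of the Euler equations \cite{sch} and of chemotaxis \cite{SS}; see \cite{CLZ} for a recent use for Liouville systems. In higher dimension it underlies the Pohozaev identity for integral equations of Xu \cite{xu}. Hyder \cite{hyd} used a localized form of that identity to bound the concentrating curvature from above, on Euclidean domains with $Q_0>0$. What we add is that an explicit symmetric parametrix makes the device available for $P_g$, and that it then gives all of Theorem \ref{closed}, including the sign of $Q_0$.

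For Theorem \ref{domain} the gain is smaller. Splitting off a logarithmic potential, instead of solving Navier problems on small balls as in \cite{ARS} and \cite{mar1}, is taken from \cite[Section 2]{hyd}. There the case $Q_0>0$, $a_k\equiv1$ is treated on bounded domains, and $\varphi$ is shown to be smooth across $S_1$. Our simplification is to normalize $u_k$ itself, and to bound it by testing the equation against a Hopf-type barrier. Then $\beta_k$ and $\varphi$ do not depend on any splitting, and neither Pizzetti's formula nor a patching of local limits is required.

\medskip

Section \ref{secdomain} contains the proof of Theorem \ref{domain}, preceded by a lemma common to both theorems. Section \ref{secclosed} contains the proof of Theorem \ref{closed}. The only results on differential equations that we quote are linear, and are listed in the appendix. The rescaled profiles and the special case of the sphere, which are also discussed in \cite{mar1}, are not part of the two theorems and are not treated here.

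Solutions are understood in the sense of distributions, and $d(x,y)$ is the distance. Estimates are meant for $k$ large, with constants $C$ independent of $k$.

\section{The case of a domain in $\R^{n}$}\label{secdomain}

Until the end of the proof of Lemma \ref{local} we work in the setting of either theorem, with $a_k\equiv1$ in the case of Theorem \ref{closed}. Put $f_k:=Q_ke^{na_ku_k}$. Along a subsequence there is a finite measure $\nu\geq0$ such that
$$\nu_k:=e^{na_ku_k}dx\rightharpoonup\nu,\qquad \mu_k:=f_k\,dx\rightharpoonup\mu:=Q_0\nu,\qquad|\mu_k|\rightharpoonup|\mu|,$$
when tested against continuous functions with compact support. The set \eqref{S1} is then
$$S_1=\{x:|\mu(\{x\})|\geq\gamma\},$$
and it is finite because $|\mu|$ is a finite measure. Since $u_k^+\leq e^{na_ku_k}$ wherever $na_k\geq1$, we also know that
\begin{equation}\label{L1}
(u_k^+)\text{ and }(f_k)\text{ are bounded in }L^1_{\loc}.
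\end{equation}

Let $U$ be a relatively compact open set, and let $L$ be a kernel such that $L(x,y)-\log\frac1{d(x,y)}$ is bounded on $U\times U$. On $U$ we write
\begin{equation}\label{split}
u_k=v_k+h_k,\qquad v_k(x):=\frac1\gamma\int_UL(x,y)f_k(y)\,dy .
\end{equation}
By Fubini's theorem $(v_k)$ is bounded in $L^1(U)$. Moreover, for a fixed ball $B_{2r}=B_{2r}(x_0)\subset U$,
\begin{equation}\label{near}
v_k(x)=\frac1\gamma\int_{B_{2r}}\log\frac1{d(x,y)}\,f_k(y)\,dy+O(1)\quad\text{for }x\in B_r ,
\end{equation}
uniformly in $x$ and $k$. We always take $r\leq\frac14$, so that this logarithm is positive.

Both parts of the next lemma are proved by arguments of Brezis and Merle \cite{BM}; for part (a) in this form compare \cite{hyd}.

\begin{lemma}\label{local}
Let $x_0\in U$.
\begin{enumerate}
\item[(a)] If $x_0\notin S_1$ and $h_k\leq C$ near $x_0$, then $(v_k)$ and $(f_k)$ are uniformly bounded near $x_0$.
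\item[(b)] If $Q_0(x_0)>0$ and $h_k\geq-C$ near $x_0$, then $x_0\notin S_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $r>0$ and $\theta\in(0,1)$ such that $h_k\leq C$ in $B_{2r}$ and $|\mu_k|(B_{2r})\leq\theta\gamma$. Then $|\mu_k|\leq\theta\gamma\,\pi_k$ on $B_{2r}$ for some probability measure $\pi_k$ on this ball. Fix $p>1$ with $p^2\theta<1$. Since $0<a_k\leq p$ in $B_r$ for large $k$, formula \eqref{near} and Jensen's inequality give
$$|f_k(x)|^p\leq Ce^{np^2|v_k(x)|}\leq C\int_{B_{2r}}d(x,y)^{-np^2\theta}\,d\pi_k(y)\quad\text{for }x\in B_r .$$
Integrating in $x$, we see that $(f_k)$ is bounded in $L^p(B_r)$. H\"older's inequality and \eqref{near}, with $r/2$ in place of $r$, now bound $v_k$ uniformly in $B_{r/2}$. There $u_k\leq C$, so $f_k$ is bounded as well.

(b) Choose $r$ such that $h_k\geq-C$ and $f_k\geq0$ in $B_{2r}$. For $x\in B_r$ and $0<\varepsilon<r$, formula \eqref{near} gives
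$$u_k(x)\geq\frac{\mu_k(B_\varepsilon)}{\gamma}\log\frac1{d(x,x_0)+\varepsilon}-C,$$
with $C$ independent of $\varepsilon$. If $x_0\in S_1$, then $\liminf_k\mu_k(B_\varepsilon)\geq\gamma$. Letting $k\to\infty$ and then $\varepsilon\to0$, we obtain
$$\liminf_{k\to\infty}e^{na_k(x)u_k(x)}\geq C^{-1}d(x,x_0)^{-n}.$$
The right-hand side is not integrable on $B_r$, so Fatou's lemma contradicts the volume bound.
\end{proof}

\noindent\emph{Proof of Theorem \ref{domain}.} Fix a ball $B\Subset\Omega$ and set $\beta_k:=1+\|u_k\|_{L^1(B)}$.

\medskip

\noindent\emph{Step 1.} We show that $(u_k/\beta_k)$ is bounded in $L^1_{\loc}(\Omega)$. Consider concentric balls $B_r(x_0)\subset B_R(x_0)\Subset\Omega$. Let $\rho:=(R^2-|x-x_0|^2)^+$ and $\psi:=\rho^N$ with $N>n$, so that $\psi\in C^n_c(\Omega)$. By the chain rule
$$\Delta^m\psi=N^n\rho^{N-n}\big(|\nabla\rho|^n+O(1/N)\big)\quad\text{in }B_R(x_0),$$
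uniformly as $N\to\infty$. As $|\nabla\rho|=2|x-x_0|$, we can fix $N$ such that $\Delta^m\psi>0$ in $B_R(x_0)\setminus B_r(x_0)$. From $|u_k|=2u_k^+-u_k$, the equation and \eqref{L1} we get
$$\int_\Omega|u_k|\,\Delta^m\psi\,dx=2\int_\Omega u_k^+\Delta^m\psi\,dx-(-1)^m\int_\Omega f_k\psi\,dx\leq C .$$
Hence, for every $R'<R$,
$$\|u_k\|_{L^1(B_{R'}(x_0))}\leq C\big(1+\|u_k\|_{L^1(B_r(x_0))}\big).$$
Let $\Omega'$ be the open set of points near which $(u_k/\beta_k)$ is bounded in $L^1$. It contains $B$. By the last inequality it contains every ball $B_R(x_0)\Subset\Omega$ whose center lies in $\Omega'$, so it is also closed in $\Omega$. Therefore $\Omega'=\Omega$.

\medskip

\noindent\emph{Step 2.} Pass to a subsequence such that $u_k/\beta_k$ converges in $\Omega$ to a distribution $\varphi$, and such that $(\beta_k)$ is bounded or tends to $\infty$. Let $U\Subset\Omega$ be an arbitrary open set, and use \eqref{split} with $L(x,y)=\log\frac1{|x-y|}$. By \eqref{fund}, $\Delta^mh_k=0$ in $U$. By Step 1, $(h_k/\beta_k)$ is bounded in $L^1(U)$, hence in $C^j_{\loc}(U)$ for every $j$, by (E1) in the appendix.

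\medskip

\noindent\emph{Case 1: $(\beta_k)$ is bounded.} Then $(h_k)$ is locally bounded in $U$. By Lemma \ref{local}(a), $(u_k)$ and $(f_k)$ are locally bounded in $U\setminus S_1$. As $U$ is arbitrary, (E2) and a diagonal argument give (i). By Lemma \ref{local}(b), this case cannot occur if $Q_0>0$ at a point of $S_1$.

\medskip

\noindent\emph{Case 2: $\beta_k\to\infty$.} Now $v_k/\beta_k\to0$ in $L^1(U)$. So $h_k/\beta_k\to\varphi$ as distributions in $U$, and hence in $C^\infty_{\loc}(U)$. As $U$ is arbitrary, $\varphi$ is smooth and polyharmonic in $\Omega$, and $u_k/\beta_k\to\varphi$ in $L^1_{\loc}(\Omega)$. Thus $\|\varphi\|_{L^1(B)}=1$, and $\varphi\leq0$ by \eqref{L1}.

Near a point of $U\setminus S$ we have $\varphi<0$, so $h_k\leq0$ there. Lemma \ref{local}(a) and (E2) then bound $(v_k)$ in $C^{n-1,\alpha}_{\loc}(U\setminus S)$, which proves the convergence stated in (ii).

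Finally $\varphi$ is analytic and $\varphi\not\equiv0$, so it vanishes to finite order at each point of $S_0$. Hence $S_0$ is covered by the countably many smooth hypersurfaces $\{\partial^\sigma\varphi=0,\ \nabla\partial^\sigma\varphi\neq0\}$, where $\sigma$ is a multi-index. It therefore has dimension at most $n-1$ and, being closed, is nowhere dense.
\hfill$\square$

\section{The case of a closed manifold}\label{secclosed}

We assume the hypotheses of Theorem \ref{closed} and keep the notation $f_k,\nu_k,\mu_k,\nu,\mu,S_1$ of the previous section. Two facts will be added to Lemma \ref{local}:
\begin{enumerate}
\item[(i)] the functions $h_k$ have uniformly bounded gradients;
\item[(ii)] as a consequence, every atom of $\mu$ has mass $\Lambda_1$.
\end{enumerate}

Let $\ring$ be the injectivity radius of $M$. Fix $\ell\in C^\infty((0,\infty))$ with $\ell(t)=\log\frac1t$ for small $t$ and $\ell(t)=0$ for $t\geq\ring/2$. We use the splitting \eqref{split} with $U=M$ and
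\begin{equation}\label{kernel}
L(x,y):=\ell(d(x,y)).
\end{equation}
This kernel is symmetric, and smooth away from the diagonal.

\begin{lemma}\label{grad}
We have $\|\nabla h_k\|_{C^0(M)}\leq C$.
\end{lemma}

\begin{proof}
A computation in normal coordinates (Lemma \ref{param} in the appendix) gives $P_gL(\cdot,y)=\gamma\delta_y+E(\cdot,y)$ with $|E(x,y)|\leq Cd(x,y)^{2-n}$. Therefore
$$P_gh_k=-Q_g-\frac1\gamma\int_ME(\cdot,y)f_k(y)\,dy .$$
Let $p:=n/(n-\frac32)$. Since $(n-2)p<n$, the norms $\|E(\cdot,y)\|_{L^p}$ are bounded uniformly in $y$. By Minkowski's inequality, $(P_gh_k)$ is bounded in $L^p(M)$. We conclude by (E3) and the embedding $W^{n,p}\subset C^{1,1/2}$.
\end{proof}

Each $u_k$ is bounded, and hence of class $C^1$ by (E3). If boundedness is not assumed from the start, it follows from Lemmas \ref{grad} and \ref{local}(a) applied to the constant sequence $u_k,u_k,\dots$, for which $S_1=\emptyset$.

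\begin{prop}\label{mass}
For every $x_0\in M$, the number $b:=\mu(\{x_0\})$ satisfies $b^2=\Lambda_1b$.
\end{prop}

\begin{proof}
\emph{Step 1.} For a smooth vector field $X$ on $M$ and $x\neq y$ put
$$K(x,y):=-X(x)\cdot\nabla_xL(x,y)-X(y)\cdot\nabla_yL(x,y).$$
For fixed $k$ the function $f_k$ is bounded, and $|\nabla_xL|\leq C/d(x,y)$ is integrable. So we may differentiate \eqref{split} under the integral sign and use Fubini's theorem. By the symmetry of $L$,
$$\int_MX\cdot\nabla v_k\,d\mu_k=-\frac1{2\gamma}\int_M\!\int_MK(x,y)\,d\mu_k(x)\,d\mu_k(y).$$
Expanding $\int_M\diver(Q_ke^{nu_k}X)\,dx=0$ and recalling that $2\gamma=\Lambda_1$, we find
\begin{equation}\label{poho}
\frac n{\Lambda_1}\int_M\!\int_MK\,d\mu_k\,d\mu_k-\int_M\diver X\,d\mu_k
=\int_MX\cdot(\nabla Q_k+nQ_k\nabla h_k)\,d\nu_k .
\end{equation}

\medskip

\noindent\emph{Step 2.} Let $z$ be normal coordinates at $x_0$, and write $B_r=B_r(x_0)$. Fix $\chi\in C^\infty_c([0,2))$ with $\chi=1$ on $[0,1]$. For small $r>0$ take $X:=\chi(|z|/r)\sum_iz^i\partial_i$. This field is supported in $B_{2r}$ and, with constants independent of $r$,
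\begin{equation}\label{X}
|X|\leq Cr,\qquad|\nabla X|\leq C,\qquad\nabla X=\mathrm{Id}+O(r)\ \text{ in }B_r .
\end{equation}
If $s:=d(x,y)\geq\ring$, then $K(x,y)=0$. Otherwise let $c:[0,s]\to M$ be the minimizing unit speed geodesic from $x$ to $y$. Since $\nabla_xd=-\dot c(0)$ and $\nabla_yd=\dot c(s)$,
$$K(x,y)=-\ell'(s)\big(X(y)\cdot\dot c(s)-X(x)\cdot\dot c(0)\big)=-\ell'(s)\int_0^s\nabla_{\dot c}X\cdot\dot c\;dt .$$
Now $|\ell'(s)|\leq C/s$, with $-\ell'(s)=1/s$ for small $s$, and small balls are geodesically convex. So \eqref{X} gives
\begin{equation}\label{K}
|K(x,y)|\leq C\min\Big\{1,\frac r{d(x,y)}\Big\},\qquad K=1+O(r)\ \text{ in }B_r\times B_r .
\end{equation}

\medskip

\noindent\emph{Step 3.} Let $A_r:=\overline B_{\sqrt r}\setminus B_r$, where $r$ is so small that $2r<\sqrt r$. We split the double integral in \eqref{poho} into three parts and use \eqref{K}.
\begin{itemize}
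\item The pairs in $B_r\times B_r$ contribute $\mu_k(B_r)^2+O(r)$.
\item The pairs with at least one point in $A_r$ contribute $O(\nu_k(A_r))$.
\item For any other pair, either both points lie outside $B_{\sqrt r}$ and $K=0$, or $d(x,y)\geq\sqrt r-r$. These pairs contribute $O(\sqrt r)$.
\end{itemize}
Next, \eqref{X} gives $\int_M\diver X\,d\mu_k=n\mu_k(B_r)+O(r+\nu_k(A_r))$. The right-hand side of \eqref{poho} is $O(r)$, by \eqref{X}, \eqref{volume}, Lemma \ref{grad} and the $C^1$ bound on $Q_k$. Altogether
$$\big|\mu_k(B_r)^2-\Lambda_1\mu_k(B_r)\big|\leq C\big(\sqrt r+\nu_k(A_r)\big),$$
with $C$ independent of $k$ and $r$. For all but countably many $r$ we have $\nu(\partial A_r)=0$. For these $r$, letting $k\to\infty$ yields
$$\big|\mu(B_r)^2-\Lambda_1\mu(B_r)\big|\leq C\big(\sqrt r+\nu(\overline B_{\sqrt r}\setminus\{x_0\})\big).$$
As $r\to0$, the right-hand side tends to $0$ and $\mu(B_r)\to b$.
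\end{proof}

\noindent\emph{Proof of Theorem \ref{closed}.} Write $S_1=\{x^{(1)},\dots,x^{(I)}\}$. At these points $\mu$ has non-zero mass, so by Proposition \ref{mass}
\begin{equation}\label{atoms}
Q_0(x^{(i)})\,\nu(\{x^{(i)}\})=\mu(\{x^{(i)}\})=\Lambda_1 .
\end{equation}
In particular $Q_0>0$ on $S_1$.

The hypothesis on $\ker P_g$ forces $M$ to be connected. Hence Lemma \ref{grad} gives $|h_k-c_k|\leq C$, where $c_k$ is the mean value of $h_k$. Since $(u_k^+)$ and $(v_k)$ are bounded in $L^1(M)$, we have $c_k\leq C$. By Lemma \ref{local}(a),
\begin{equation}\label{osc}
(u_k-c_k)\ \text{ is locally uniformly bounded in }M\setminus S_1 .
\end{equation}
After passing to a subsequence there are two cases.

\medskip

\noindent\emph{Case 1: $(c_k)$ is bounded.} Since $Q_0>0$ on $S_1$, Lemma \ref{local}(b) shows that $S_1=\emptyset$. By \eqref{osc} and \eqref{presc}, $(u_k)$ and $(P_gu_k)$ are bounded in $L^\infty(M)$, and (E3) gives (i).

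\medskip

\noindent\emph{Case 2: $c_k\to-\infty$.} By \eqref{osc}, $u_k\to-\infty$ locally uniformly in $M\setminus S_1$. So $\nu$ is concentrated on $S_1$, and \eqref{atoms} gives $\mu=\Lambda_1\sum_i\delta_{x^{(i)}}$. Integrating \eqref{presc} we obtain $\int_MQ_g\,dx=\mu_k(M)\to I\Lambda_1$, which completes \eqref{quant}. Finally
$$\vol(g_k)\to\nu(M)=\sum_{i=1}^I\frac{\Lambda_1}{Q_0(x^{(i)})},$$
and this limit vanishes exactly when $I=0$. Thus (ii) holds.
\hfill$\square$

\appendix

\section{Some linear results}

We have used the following standard facts about linear elliptic equations (see \cite{ADN} for the $L^p$ estimates). In (E1) and (E2), $B_r\subset B_{2r}$ are concentric balls in $\R^n$ and $w\in L^1(B_{2r})$. Throughout, $1<p<\infty$ and the constants do not depend on $w$.
\begin{enumerate}
\item[(E1)] If $\Delta^mw=0$, then $w$ is real analytic, and $\|w\|_{C^j(B_r)}\leq C\|w\|_{L^1(B_{2r})}$ for every $j$.
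\item[(E2)] If $\Delta^mw\in L^p(B_{2r})$, then $\|w\|_{W^{n,p}(B_r)}\leq C\big(\|\Delta^mw\|_{L^p(B_{2r})}+\|w\|_{L^1(B_{2r})}\big)$.
\item[(E3)] Let $M$ be closed and let $\ker P_g$ consist of the constants. If $w\in L^1(M)$ has mean value $\overline w$ and $P_gw\in L^p(M)$, then $\|w-\overline w\|_{W^{n,p}(M)}\leq C\|P_gw\|_{L^p(M)}$.
\end{enumerate}
They are combined with the embedding $W^{n,p}\subset C^{n-1,\alpha}$, which is compact for $p>n/(1-\alpha)$.

It remains to check that the kernel \eqref{kernel} is a parametrix.

\begin{lemma}\label{param}
In the sense of distributions, $P_gL(\cdot,y)=\gamma\delta_y+E(\cdot,y)$, where $E$ is smooth off the diagonal and $|E(x,y)|\leq Cd(x,y)^{2-n}$.
\end{lemma}

\begin{proof}
The operator $P_g-(-\Delta_g)^m$ is real, formally self-adjoint, and of order at most $n-1$. Taking the adjoint changes the sign of a real principal symbol of odd order, so the order is in fact at most $n-2$.

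It is enough to work near $y$, in normal coordinates $z$ centered at $y$. There $L=\log\frac1{|z|}$, $g_{ij}=\delta_{ij}+O(|z|^2)$ and $\partial g_{ij}=O(|z|)$. Each term of order $n-1$ in $(-\Delta_g)^m$ contains a first derivative of the metric as a factor, and $P_g1=0$. Hence
$$P_g=(-\Delta)^m+\sum_{1\leq|\sigma|\leq n}b_\sigma(z)\,\partial^\sigma$$
with smooth coefficients, where $b_\sigma=O(|z|^2)$ if $|\sigma|=n$, $b_\sigma=O(|z|)$ if $|\sigma|=n-1$, and $b_\sigma=O(1)$ otherwise. These bounds are uniform in $y$, as $M$ is compact.

By \eqref{fund}, and because the volume density equals $1$ at $z=0$, the first term applied to $L$ gives $\gamma\delta_y$. Since $|\partial^\sigma L|\leq C|z|^{-|\sigma|}$, each of the other terms is $O(|z|^{2-n})$ for $z\neq0$. None of them has a singular part at $0$. Indeed, for $|\sigma|<n$ the distribution $\partial^\sigma L$ is a locally integrable function. For $|\sigma|=n$ it is a principal value plus a multiple of $\delta_0$, and $b_\sigma(0)=0$.
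\end{proof}

\end{document}
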